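\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mr}[1]{{\mathrm{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mca{O}}
\newcommand{\Hom}{\mr{Hom}}
\newcommand{\Ext}{\mr{Ext}}
\newcommand{\ch}{\mr{ch}}
\newcommand{\tr}{\mr{tr}}
\newcommand{\DT}{\overline{\mr{DT}}}

\title{On higher rank Donaldson-Thomas invariants\\ with arbitrary Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Calabi-Yau $3$-fold with finite fundamental group, we show that one quiver without relations computes the generalized Donaldson-Thomas invariants for all Chern characters of positive rank and given slope.
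Apart from explicit vertices for points and curves, finitely many vertices suffice for all ranks at once when the degree of the twisted second Chern character is bounded.
Nagao's quiver for D$0$-D$6$ states appears in degree zero.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
Our goal is to describe the generalized Donaldson-Thomas (DT) invariants of a projective Calabi-Yau $3$-fold $X$, for every Chern character of positive rank, by a quiver without relations.

Joyce and Song \cite{JS} define a rational number $\DT_X(\gamma)$ counting Gieseker semistable sheaves with Chern character $\gamma$. The BPS invariants $\Omega_X$ are determined by
\[
\DT_X(\gamma)=\sum_{k|\gamma}\Omega_X(\gamma/k)/k^2.
\]
The first case of higher rank is that of D$0$-D$6$ states, the subsheaves of finite colength in $\OO_X^{\oplus r}$ (\cite[\S 6.5]{KS}). Toda \cite{T1} and Stoppa \cite{St} treated ranks two and three.
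Nagao \cite{N} proved that in every rank the invariants are sums of invariants of a quiver without relations. His quiver has $|\chi(X)|$ vertices for each length $k\geq1$ and a single vertex of positive rank, which stands for $\OO_X$.
He extended this to small crepant resolutions, and to categories which are assumed to have a suitable initial stability condition (\cite[\S 2]{N}).

For other Chern characters on a compact $X$, the closest results are the following.
When the rank and $c_1H^2$ are coprime, Toda \cite{T2} wrote the generating series in $\ch_3$, for fixed $\ch_{\leq2}$, in terms of the MacMahon function, a rational function and a Laurent polynomial.
Feyzbakhsh and Thomas \cite{FT} expressed each DT invariant by rank one invariants, under a Bogomolov-Gieseker type hypothesis which Rekuski \cite{Rek} has removed.
These results deal with one rank at a time. We show that what is special in Nagao's theorem, namely that finite data govern all ranks, holds in general.

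\smallskip

Assume that $\pi_1(X)$ is finite. This is automatic if $\chi(X)\neq0$.
Take any ample divisor $H$ and any $b\in\Q$, and put $\ch^b:=e^{-bH}\ch$.
Let $\Gamma$ be the lattice of Chern characters with $H^2\ch_1^b=0$. Each Chern character of positive rank lies in $\Gamma$ for exactly one $b$. On $\Gamma$ we set
\[
r:=\ch_0,\qquad d:=-H\ch_2^b,\qquad n:=-\int_X\ch^b\,\mr{td}_X,
\]
and we call $d$ the {\it degree}.
We construct a quiver $Q$ without relations and a class $\gamma_i\in\Gamma$ for each vertex $i$ such that, with $\pi(v):=\sum v_i\gamma_i$,
\begin{equation}\label{eq_main}
\DT_X(\gamma)=\sum_{v\in\pi^{-1}(\gamma)}\DT_Q(v)
\end{equation}
for all $\gamma\in\Gamma$ of positive rank (Theorem \ref{thm_main}). The quiver has the following shape.
\begin{itemize}
\item The vertices of rank zero are given by the BPS invariants of sheaves of dimension at most one.
\item The vertices with $r>0$ and $d=0$ correspond to finitely many projectively flat bundles.
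\item Every other vertex satisfies
\begin{equation}\label{eq_bound}
r+|n|\leq C\,d^2,\qquad C=C(X,H,b).
\end{equation}
So each degree contains only finitely many vertices of positive rank.
\item The arrows are given by the Euler pairing. If $X$ has Picard rank one, there are no oriented cycles except loops.
\end{itemize}
We need no coprimality, no genericity of $H$ and no Bridgeland stability condition.
If $X$ is simply connected and $b=d=0$, then \eqref{eq_main} is Nagao's theorem.

Given the known integrality theorems, Nagao's method of matching wall-crossing data yields a quiver satisfying \eqref{eq_main} by a formal recursion. Similar reasoning appears in the work of Reineke \cite{Rei} and of Kool and Joyce (see \cite{N}) on relative integrality.
The substance of our theorem is \eqref{eq_bound}, which says that the recursion stops. The reason is this:
\begin{quote}
when the rank is large compared with $d^2$, a semistable object has projectively flat subobjects and quotients, and a module over the quiver behaves in the same way.
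\end{quote}
We work in Toda's category \cite{T2} and use the derived dual as he does for his $L$-invariants.

In \S \ref{sec_main} we prove the theorem, using one estimate whose proof occupies \S \ref{sec_bound}.
In \S \ref{sec_ex} we derive a closed formula in the lowest positive degree for all large ranks. We also show that the exponent $2$ in \eqref{eq_bound} is optimal and that the hypothesis on $\pi_1(X)$ cannot be dropped.
We do not compute $C$, and we do not treat sheaves with two dimensional support.

\section{D$0$-D$2$-D$4$-D$6$ states}\label{sec_main}
Let $X$ be a smooth projective $3$-fold over $\C$ with $K_X\simeq\OO_X$ and finite fundamental group. Let $p\colon Y\to X$ be the universal cover and $\kappa$ its degree.
Passing to a multiple of $H$ only rescales $b$ and $d$, so we assume that $H$ and $p^*H$ are very ample.
We write $\langle-,-\rangle$ for the Euler pairing and $\Delta:=\ch_1^2-2\ch_0\ch_2$.
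The functions $r,d,n$ take values in a discrete subgroup of $\Q$. In particular, $\sqrt d$ and $d$ are bounded by constant multiples of $d$ and $d^2$ respectively when $d\geq0$.

\subsection{State counting}
\subsubsection{}
Let $\mca{C}$ be the category of $\mu_H$-semistable torsion free sheaves with class in $\Gamma$. For $G\in\mca{C}$ and $\xi:=\ch_1^b(G)$ we have
\begin{gather}
\chi(G((t-b)H))=r\,\chi(\OO_X(tH))-dt-n,\label{eq_hilb}\\
2rd=H\Delta(G)+(-H\xi^2).\label{eq_bog}
\end{gather}
Both terms on the right of \eqref{eq_bog} are nonnegative, by the Bogomolov inequality and the Hodge index theorem.

Let $\mca{A}\subset D^b(X)$ consist of the complexes $E$ with $\mca{H}^0(E)\in\mca{C}$, with $\mca{H}^1(E)$ of dimension at most one, and with no other cohomology.
It is an extension closed Abelian subcategory of a tilt of $\mr{Coh}X$ (\cite[\S 3]{T2}), and $r,d\geq0$ on it. Subobjects and quotients are taken in $\mca{A}$.
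The objects of rank zero are the $F[-1]$ with $\dim F\leq1$. They have $d=H[F]$ and $n=\chi(F)-bd$. For their classes we put $\DT_X(\gamma):=\DT_X(-\gamma)$.

\subsubsection{}
Suppose that $b\,p^*H=c_1(L)$ in $H^2(Y,\Q)$ for a line bundle $L$. Then $L$ is unique, and we put $V:=p_*L$. If there is no such $L$, we put $V:=0$.
Bundles on $X$ which pull back to sums of copies of $L$ correspond to modules over a twisted group algebra of $\pi_1(X)$. Hence $V=\bigoplus_jV_j^{\oplus r_j}$ for distinct $\mu$-stable bundles $V_j$ of rank $r_j$, and
\begin{equation}\label{eq_V}
\sum_j r_j^2\leq\kappa,\quad \Ext^1(V,V)=0,\quad \ch^b(V_j)=r_j,\quad \langle V_j,\gamma\rangle=-r_j\,n(\gamma).
\end{equation}
The following is proved in \S \ref{sec_bound}. Its constant does not depend on the rank.

\begin{prop}\label{prop_key}
There is $C_0=C_0(X,H,b)$ such that the following hold for all $E\in\mca{A}$.
\begin{enumerate}
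\item[\textup{(1)}] If all rank zero quotients of $E$ have $n\geq0$, then $E$ satisfies
\[
n\geq-C_0d^2,\qquad \dim\Hom(E,V)\geq r-C_0d^2.
\]
\item[\textup{(2)}] If all rank zero subobjects of $E$ have $n\leq0$, then $E$ satisfies
\[
n\leq C_0d^2,\qquad \dim\Hom(V,E)\geq r-C_0d^2.
\]
\end{enumerate}
\end{prop}

Let $\mca{B}\subset\mca{A}$ consist of the objects whose nonzero rank zero quotients have $n>0$. This is a condition on $\mca{H}^1(E)$, and $\mca{B}$ is closed under quotients and extensions.
Let $\Gamma_+$ be the semigroup of classes of nonzero objects of $\mca{B}$. We write $\gamma'\prec\gamma$ if $\gamma'$ and $\gamma-\gamma'$ lie in $\Gamma_+$.

\begin{lem}\label{lem_bdd}
The objects of $\mca{B}$ with $r,d,n$ bounded above form a bounded family. An element of $\Gamma_+$ has only finitely many decompositions in $\Gamma_+$.
\end{lem}
\begin{proof}
By Proposition \ref{prop_key} (1) and \eqref{eq_hilb}, finitely many Hilbert polynomials occur for $\mca{H}^0(E)$ and for the Harder-Narasimhan (HN) factors of $\mca{H}^1(E)$. The first claim follows from \cite[Theorem 3.3.7]{HL}.
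In a decomposition, boundedly many summands have $(r,d)\neq(0,0)$. These have $n$ bounded below, and the others have $n\geq1$. This gives the second claim.
\end{proof}

\subsubsection{}
A {\it slicing} is a partition $\Gamma_+=\bigsqcup_\lambda\Gamma_\lambda$, indexed by a totally ordered set, into subsets closed under addition.

\begin{lem}\label{lem_fact}
Let $\mathfrak{n}=\prod_{\gamma\in\Gamma_+}\mathfrak{n}_\gamma$ be a graded Lie algebra over $\Q$. Given a slicing, each $\Theta\in\exp\mathfrak{n}$ is uniquely a product $\prod_\lambda\Theta_\lambda$, in increasing order, with $\log\Theta_\lambda$ supported on $\Gamma_\lambda$.
\end{lem}
\begin{proof}
For $\gamma\in\Gamma_\lambda$, the degree $\gamma$ part of $\log\Theta$ is that of $\log\Theta_\lambda$ plus a Lie polynomial in the parts of degree $\prec\gamma$. We solve these equations inductively.
\end{proof}

Let $\mathfrak{g}:=\prod_{\gamma\in\Gamma_+}\Q\,x^\gamma$ with the bracket
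\[
[x^\gamma,x^{\gamma'}]=(-1)^{\langle\gamma,\gamma'\rangle}\langle\gamma,\gamma'\rangle\,x^{\gamma+\gamma'}.
\]
For $\Theta\in\exp\mathfrak{g}$, a slicing and $\gamma\in\Gamma_\lambda$, let $c_\gamma(\Theta)$ be the coefficient of $x^\gamma$ in $-\log\Theta_\lambda$.
If $\log\Theta$ and $\log\Theta'$ agree in all degrees $\prec\gamma$, the proof above shows that $c_\gamma(\Theta)-c_\gamma(\Theta')$ does not depend on the slicing.

For a divisor $D$ we put
\[
\tau_D(\gamma):=-\chi(\gamma\cdot e^{D+tH})/r(\gamma)\in\Q[t],
\]
and $\tau_D(\gamma):=\infty$ if $r(\gamma)=0$. We order polynomials by their values at $t\gg0$. The level sets of $\tau_D$ form a slicing. We write $\tau:=\tau_0$.

\subsubsection{}
We use the following form of Joyce-Song's theory (\cite[Theorem 8.7]{J}, \cite[\S 5.3]{JS}, and \cite[\S 2.6]{T2} for complexes).
The motivic Hall algebra of $\mca{A}$ contains a graded Lie subalgebra $\mca{H}^{\mr{ind}}$, on which integration against the Behrend function is a Lie algebra homomorphism $\Psi$.
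The characteristic element of the Gieseker semistable sheaves with a given reduced Hilbert polynomial is $\exp(\sum\varepsilon^\gamma)$, where $\varepsilon^\gamma\in\mca{H}^{\mr{ind}}$ and $\Psi(\varepsilon^\gamma)=-\DT_X(\gamma)x^\gamma$.
In a Hall product the first factor is the subobject. We keep only the degrees in $\Gamma_+$, complete, and write $\Psi$ also for the induced map $\exp\mca{H}^{\mr{ind}}\to\exp\mathfrak{g}$.

Let $\delta_{\mca{D}}$ denote the characteristic element of a subcategory $\mca{D}$, and let $\mca{B}_1$ be the rank zero part of $\mca{B}$. The sequence $\mca{H}^0(E)\to E\to\mca{H}^1(E)[-1]$ gives
\begin{equation}\label{eq_BC}
\delta_{\mca{B}}=\delta_{\mca{C}}*\delta_{\mca{B}_1}.
\end{equation}
By the HN filtrations, both factors lie in $\exp\mca{H}^{\mr{ind}}$. We put $\Theta_X:=\Psi(\delta_{\mca{B}})$.
Filtering $G\in\mca{C}$ by the HN filtration of $G(D)$, we find that for the slicing $\tau_D$
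\begin{equation}\label{eq_cX}
c_\gamma(\Theta_X)=
\begin{cases}
\DT_X(\gamma\cdot e^D), & r(\gamma)>0,\\
\DT_X(\gamma), & r(\gamma)=0.
\end{cases}
\end{equation}

\subsection{Quivers associated to D$0$-D$2$-D$4$-D$6$ states}
\subsubsection{}
For a function $m\colon\Gamma_+\to\Z$ we define a quiver $Q_m$ as in \cite[\S 2.1]{N}. It has
\begin{itemize}
\item $|m(\gamma)|$ vertices $i$ of class $\gamma_i=\gamma$, for each $\gamma\in\Gamma_+$,
\item $\max(0,-\langle\gamma_i,\gamma_k\rangle)$ arrows from $i$ to $k$, for $i\neq k$, and
\item one loop at $i$ if $m(\gamma_i)<0$.
\end{itemize}
The map $\pi$ from dimension vectors to $\Gamma$ has finite fibers, and the antisymmetrized Euler form of $Q_m$ is $\langle\pi(-),\pi(-)\rangle$.
We evaluate $r,d,n$ and $\tau_D$ on modules through $\pi$.
In Picard rank one we have $\langle\gamma,\gamma'\rangle=r'n-rn'$. Then every arrow which is not a loop increases $n/r$, so loops are the only oriented cycles.

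\subsubsection{}
Let $Q=Q_m$. A module $R$ is {\it $\tau_D$-semistable} if $\tau_D(R')\geq\tau_D(R)$ for all nonzero $R'\subset R$.
On a finite set of classes this is a usual slope stability. Indeed, for $t_0\gg0$ the linear function $w(\gamma):=-\chi(\gamma\cdot e^{D+t_0H})$ is positive on the classes of rank zero, and $w/r$ induces the same order as $\tau_D$. So we may use the slope $r/(w+cr)$ with $c\gg0$.
Let $\DT_Q^{D}$ and $\Omega_Q^D$ be the resulting invariants (\cite[\S 7]{JS}), and put $\DT_Q:=\DT_Q^0$.

The Hall algebra statements above hold for $\mr{mod}Q$. Composing integration with $\pi$, we get $\Theta_Q:=\Psi(\delta_{\mr{mod}Q})\in\exp\mathfrak{g}$. For the slicing $\tau_D$,
\begin{equation}\label{eq_cQ}
c_\gamma(\Theta_Q)=\sum_{v\in\pi^{-1}(\gamma)}\DT^D_Q(v).
\end{equation}
For a single vertex we have (\cite[\S 7]{JS} and the appendix of \cite{N})
\begin{equation}\label{eq_vertex}
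\DT_Q^D(k\,e_i)=\mr{sgn}(m(\gamma_i))/k^2.
\end{equation}
Let $Q^{\prec\gamma}$ be the full subquiver on the vertices of class $\prec\gamma$. A dimension vector of class $\gamma$ is either some $e_i$ or is supported on $Q^{\prec\gamma}$. Hence, for every slicing,
\begin{equation}\label{eq_tri}
c_\gamma(\Theta_Q)=m(\gamma)+c_\gamma(\Theta_{Q^{\prec\gamma}}).
\end{equation}

\subsection{A four step filtration}
An object of $\mca{A}$ with $d=0$ lies in $\mca{B}$ and has $n\geq0$ by Proposition \ref{prop_key}. So the following subsets of $\Gamma_+$ form a slicing:
\begin{align*}
\Gamma_1&:=\{r=0\}, & \Gamma_2&:=\{r>0,\ n>0\},\\
\Gamma_3&:=\{d=n=0\}, & \Gamma_4&:=\{d>0,\ n\leq0\}.
\end{align*}
Let $\mca{D}$ be either $\mca{B}$ or $\mr{mod}Q_m$. We define full subcategories of $\mca{D}$ by these conditions:
\begin{itemize}
\item[$\mca{D}_1$:] the rank is zero;
\item[$\mca{D}_2$:] nonzero quotients have $n>0$, and rank zero subobjects have $n\leq0$;
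\item[$\mca{D}_3$:] $d=n=0$;
\item[$\mca{D}_4$:] subobjects have $n\leq0$, and no nonzero subobject lies in $\mca{D}_3$.
\end{itemize}
Nonzero objects of $\mca{D}_i$ have class in $\Gamma_i$. The category $\mca{D}_3$ is closed under subobjects, quotients and extensions, and its nonzero objects have positive rank.

\begin{lem}\label{lem_four}
The factors of $\Psi(\delta_{\mca{D}})$ for this slicing are $\Psi(\delta_{\mca{D}_1}),\ldots,\Psi(\delta_{\mca{D}_4})$. In particular, if $\gamma\in\Gamma_i$ and $c_\gamma(\Psi(\delta_{\mca{D}}))\neq0$, then $\gamma$ is a sum of classes of objects of $\mca{D}_i$.
\end{lem}
\begin{proof}
Let $E\in\mca{D}$. Its quotients lie in $\mca{D}$, so $n$ is bounded above on its subobjects. Among the subobjects maximizing $n$, choose $E_2$ with $r+d$ minimal.
An object with $r=d=n=0$ is zero. Therefore the nonzero quotients of $E_2$ have $n>0$, while the subobjects of $E/E_2$ have $n\leq0$.
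The same choice among the rank zero subobjects of $E_2$ gives $E_1\in\mca{D}_1$ with $E_2/E_1\in\mca{D}_2$.
Let $E_3/E_2$ be a subobject of $E/E_2$ of maximal rank in $\mca{D}_3$. Then $E/E_3\in\mca{D}_4$.
Looking at images, we see that $\Hom(\mca{D}_i,\mca{D}_k)=0$ for $i<k$. So this filtration is unique.

An object with class in $\Gamma_i$ lies outside $\mca{D}_i$ exactly when its filtration has at least two nonzero factors. By induction on the class and Lemma \ref{lem_bdd}, the $\mca{D}_i$ are thus constructible, and
\[
\delta_{\mca{D}}=\delta_{\mca{D}_1}*\delta_{\mca{D}_2}*\delta_{\mca{D}_3}*\delta_{\mca{D}_4}.
\]
By the uniqueness in Lemma \ref{lem_fact}, applied to the whole Hall algebra, this is the factorization of $\delta_{\mca{D}}$ in $\exp\mca{H}^{\mr{ind}}$. Now apply $\Psi$.
\end{proof}

We put $\|\gamma\|:=r(\gamma)+\kappa|n(\gamma)|$. An inequality $\|\gamma\|\leq Cd(\gamma)^2$ is preserved under sums in $\Gamma_+$.

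\begin{lem}\label{lem_X}
The objects of $\mca{B}_3$ are the direct sums of copies of the $V_j$. The objects of $\mca{B}_2$ and $\mca{B}_4$ satisfy $\|\gamma\|\leq(1+\kappa)C_0d^2$.
\end{lem}
\begin{proof}
Each $V_j$ lies in $\mca{B}_3$. A nonzero subobject of $V_j$ has positive rank, hence full rank by stability, so $V_j$ is simple in $\mca{A}$.
A nonzero $E\in\mca{B}_3$ maps onto some $V_j$ by Proposition \ref{prop_key} (1). The first claim follows by induction, since $\Ext^1(V,V)=0$.
Both parts of Proposition \ref{prop_key} apply to $\mca{B}_2$ and $\mca{B}_4$, so $|n|\leq C_0d^2$. Since $\Hom(\mca{B}_2,V)=\Hom(V,\mca{B}_4)=0$, we also have $r\leq C_0d^2$.
\end{proof}

\begin{lem}\label{lem_arrow}
There is $C_1$ such that $n(\alpha)\leq C_1d(\alpha)d(\gamma)$ whenever $\alpha\in\Gamma_1$, $\gamma\in\Gamma_+$ and $\langle\alpha,\gamma\rangle<0$.
\end{lem}
\begin{proof}
Let $\beta$ be the effective curve class of $\alpha$ and let $\xi:=\ch_1^b(\gamma)$. Then $\langle\alpha,\gamma\rangle=r(\gamma)n(\alpha)-\xi\beta$, so $r(\gamma)\geq1$ and $n(\alpha)<\xi\beta/r(\gamma)$.
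The form $-H\xi^2$ is positive definite on $\{H^2\xi=0\}$, and any norm of an effective class $\beta$ is at most a constant times $H\beta=d(\alpha)$.
By \eqref{eq_bog}, $\xi\beta$ is therefore at most a constant times $d(\alpha)\sqrt{r(\gamma)d(\gamma)}$.
\end{proof}

The next lemma is the counterpart of Lemma \ref{lem_X} for quivers. It is essential that the constant does not grow.

\begin{lem}\label{lem_Q}
Let $C\geq\kappa C_1$ and $\mca{D}=\mr{mod}Q_m$. Suppose that the vertices with class in $\Gamma_3$ have no loops and correspond to distinct bundles $V_j$, and that the vertices with class in $\Gamma_2\cup\Gamma_4$ satisfy $\|\gamma_i\|\leq Cd(\gamma_i)^2$.
Then the objects of $\mca{D}_2$ and $\mca{D}_4$ satisfy $\|\gamma\|\leq Cd^2$.
\end{lem}
\begin{proof}
Let $R$ be such an object, with dimension vector $v$, class $\gamma$ and degree $d$. Let $I$ be the set of vertices in its support whose class is not in $\Gamma_3$.
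Nonzero modules of rank zero have $n>0$, so $R$ has no such submodule. Hence a rank zero vertex $i\in I$ has an arrow to another vertex of the support, and Lemma \ref{lem_arrow} gives $\|\gamma_i\|\leq Cd(\gamma_i)d$.
This inequality holds for the other $i\in I$ by assumption. Thus
\[
\sum_{i\in I}v_i\|\gamma_i\|\leq Cd^2.
\]
Put $n^\pm:=\sum_{i\in I}v_i\max(\pm n(\gamma_i),0)$, so that $n(\gamma)=n^+-n^-$.
By \eqref{eq_V}, the vertex $j$ of $V_j$ has $r_j\max(n(\gamma_i),0)$ arrows to $i$ and $r_j\max(-n(\gamma_i),0)$ arrows from $i$.

If $R\in\mca{D}_4$, the simple module at $j$ is not a submodule, so $v_j\leq r_jn^+$, and $n^+\leq n^-$.
If $R\in\mca{D}_2$, it is not a quotient, so $v_j\leq r_jn^-$, and $n^-\leq n^+$.
In both cases $\sum_jr_jv_j\leq\kappa\min(n^+,n^-)$. Therefore
\[
\|\gamma\|\leq\sum_{i\in I}v_i\,r(\gamma_i)+\kappa\max(n^+,n^-)\leq\sum_{i\in I}v_i\|\gamma_i\|\leq Cd^2.\qedhere
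\]
\end{proof}

\subsection{Main theorem}
\begin{thm}\label{thm_main}
There is a unique function $m\colon\Gamma_+\to\Z$ such that $Q=Q_m$ satisfies
\[
\DT_X(\gamma)=\sum_{v\in\pi^{-1}(\gamma)}\DT_Q(v)
\]
for all $\gamma\in\Gamma_+$. It has the following properties.
\begin{enumerate}
\item[\textup{(1)}] If $r(\gamma)=0$, then $m(\gamma)=\Omega_X(\gamma)$.
\item[\textup{(2)}] If $d(\gamma)=n(\gamma)=0$, then $m(\gamma)$ is the number of $j$ with $\ch(V_j)=\gamma$.
\item[\textup{(3)}] There is $C=C(X,H,b)$ such that every other $\gamma$ with $m(\gamma)\neq0$ satisfies $r+|n|\leq Cd^2$.
\end{enumerate}
In particular, for each $d_0$ only finitely many vertices have $r>0$ and $d\leq d_0$.
\end{thm}
For a class of positive rank in $\Gamma\setminus\Gamma_+$, both sides of the formula are zero.
\begin{proof}
{\it Step 1.} We construct $m$ with $\Theta_Q=\Theta_X$ by induction along $\prec$.
Suppose that $Q':=Q^{\prec\gamma}$ has been defined, and that $\log\Theta_{Q'}$ and $\log\Theta_X$ agree in the degrees $\prec\gamma$. By \eqref{eq_tri} we must put
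\begin{equation}\label{eq_m}
m(\gamma):=c_\gamma(\Theta_X)-c_\gamma(\Theta_{Q'}).
\end{equation}
This does not depend on the slicing. We have to check that it is an integer.

If $r(\gamma)=0$, then the only arrows of $Q'$ are loops. By \eqref{eq_cX}, \eqref{eq_vertex} and induction, $m(\gamma)=\Omega_X(\gamma)$. This proves (1), and $m(\gamma)\in\Z$ by Proposition \ref{prop_int}.

Let $r(\gamma)>0$. The ring $H^{\mr{even}}(X,\Q)$ is generated by divisors. So for $0\neq u\in H^{\mr{even}}(X,\Q)$ the polynomial $D\mapsto\int u\,e^D\mr{td}_X$ is nonzero.
Hence we can choose $D$ so that two classes $\preceq\gamma$ of positive rank have the same $\tau_D$ only if they are proportional.
Use this slicing. The coefficients $c_{\gamma/k}$ of $\Theta_X$ and $\Theta_{Q'}$ agree for $k>1$. So \eqref{eq_cX}, \eqref{eq_cQ} and M\"obius inversion give
\[
m(\gamma)=\Omega_X(\gamma\cdot e^D)-\sum_{v\in\pi^{-1}(\gamma)}\Omega^D_{Q'}(v).
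\]
The first term is an integer by Proposition \ref{prop_int}.
For the others, perturb $w$ to an injective homomorphism $\Gamma\to\R$ without changing the order of $w/r$ on the classes $\preceq\gamma$. Then the Euler pairing vanishes on any two dimension vectors of equal slope. For such a slope, the BPS invariants of a quiver without relations are integers (\cite[\S 7.6]{JS}).

So $m$ exists. The formula is $\Theta_X=\Theta_Q$ read in the slicing $\tau$, and uniqueness follows from \eqref{eq_tri}.

{\it Step 2.} We now use the slicing $\Gamma_1,\ldots,\Gamma_4$.
A rigid stable bundle contributes $1/k^2$ in $k$ times its class (\cite[\S 6.1]{JS}). By Lemmas \ref{lem_four} and \ref{lem_X}, the third factor of $\Theta_X$ is $\exp(-\sum_{j,k}x^{k\,\ch(V_j)}/k^2)$.
By \eqref{eq_V} and \eqref{eq_vertex}, that of $\Theta_Q$ is $\exp(-\sum_{\gamma\in\Gamma_3,k}m(\gamma)x^{k\gamma}/k^2)$. This proves (2).

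Put $C:=\max((1+\kappa)C_0,\kappa C_1)$. We show by induction along $\prec$ that $m(\gamma)=0$ if $\gamma\in\Gamma_2\cup\Gamma_4$ and $\|\gamma\|>Cd(\gamma)^2$.
By Lemmas \ref{lem_four} and \ref{lem_X}, $c_\gamma(\Theta_X)=0$.
By (2) and the induction hypothesis, Lemma \ref{lem_Q} applies to $Q^{\prec\gamma}$, so $c_\gamma(\Theta_{Q^{\prec\gamma}})=0$ by Lemma \ref{lem_four}.
Now \eqref{eq_m} gives $m(\gamma)=0$, which proves (3). The last claim follows from Lemma \ref{lem_bdd}.
\end{proof}

\begin{cor}
There is $C'=C'(X,H,b)$ with the following property. For every $d_0$, the invariants $\DT_X(\gamma)$ with $d\leq d_0$, for all $r>0$ and all $n$, are determined by the rank zero invariants with $d\leq d_0$ and by the finitely many invariants with $r>0$, $d\leq d_0$ and $r+|n|\leq C'd_0^2$.
\end{cor}
\begin{proof}
By \eqref{eq_m}, $m(\gamma)$ is determined by the $\DT_X(\gamma')$ with $\gamma'\preceq\gamma$. Such a class has $r(\gamma')\leq r(\gamma)$ and $-C_0d_0^2\leq n(\gamma')\leq n(\gamma)+C_0d_0^2$. Now apply Theorem \ref{thm_main}.
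\end{proof}

\subsection{Appendix}
The following integrality theorem is due to Davison and Meinhardt (see \cite{DM} and \cite[\S 1.2]{T3}). For lack of a reference in this form, we explain how it follows from published results.

\begin{prop}\label{prop_int}
Suppose that the Euler pairing vanishes on any two stable factors of any Gieseker semistable sheaf of class $\alpha$. Then $\Omega_X(\alpha)\in\Z$.
\end{prop}
\begin{proof}
Let $\mathsf{M}$ be the union of the coarse moduli spaces of semistable sheaves with the reduced Hilbert polynomial of $\alpha$. Only the finitely many classes of direct summands of sheaves of class $\alpha$ will matter.
Direct sum defines a convolution product of constructible functions on $\mathsf{M}$. Let $\psi_k$ be the push-forward along $E\mapsto E^{\oplus k}$.
Take $t_0\gg0$ and put $P(E):=\chi(E(t_0H))$. Let $Z$ be the push-forward to $\mathsf{M}$ of the Behrend function of the moduli space of Joyce-Song pairs $\OO_X(-t_0H)\to E$. Define a constructible function $\omega$ by
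\[
\log Z=-\sum_{k\geq1}\frac1k\,\psi_k\bigl((-1)^{kP}P\,\omega\bigr).
\]
Integration with respect to the Euler characteristic is compatible with convolution and with $\psi_k$. So the formula for pair invariants \cite[Theorem 5.27]{JS} gives $\Omega_X(\alpha)=\int_{\mathsf{M}_\alpha}\omega\,d\chi$. It suffices to show that $\omega(E)\in\Z$ for polystable $E=\bigoplus E_i^{\oplus v_i}$ of class $\alpha$.

The Ext-quiver $Q_E$ of the $E_i$ is symmetric. By \cite[Corollary 1.2]{T3} it has a convergent potential $W$ such that, analytically over a neighborhood of any sum of the $E_i$ in $\mathsf{M}$, the moduli stack is the critical locus of $\tr W$ in the stack of $Q_E$-modules, over a neighborhood of the origin of the coarse space.
On iterated extensions of the $E_i$, the exact functor $H^0(-(t_0H))$ becomes $R\mapsto\bigoplus R_i^{\oplus P(E_i)}$. So Joyce-Song pairs become framed modules.

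Define $Z_0$ and $\omega_0$ in the same way from the framed moduli spaces of $Q_E$ without potential, which are smooth and proper over the coarse spaces.
By the main theorem of \cite{MR}, $\omega_0$ is on each component either zero or the stalkwise Euler characteristic of the intersection complex. So it is integer valued.

Let $\phi$ be the operator ``restriction minus nearby cycles'' for $\tr W$ on constructible functions. It takes the Behrend function of a smooth space to that of the critical locus, and it commutes with proper push-forward. Hence $Z=\phi Z_0$ at the origins.
It commutes with $\psi_k$ and, by the Thom-Sebastiani theorem \cite{Ma}, with convolution at the origins. Therefore $\omega(E)=(\phi\,\omega_0)(0)\in\Z$.
\end{proof}

\section{Bounds independent of the rank}\label{sec_bound}
In this section we prove Proposition \ref{prop_key}. The tools are standard: the radial gauge, Hermitian-Einstein metrics and Mumford's regularity argument.
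Along the way we need a strengthened Bogomolov inequality on simply connected surfaces, of the kind proposed by Douglas, Reinbacher and Yau \cite{DRY}.
The letter $C$ denotes varying constants which do not depend on the sheaves or on their ranks.

\subsection{Surfaces}
\subsubsection{}
Norms of linear maps are Hilbert-Schmidt norms unless otherwise stated, and $\|\cdot\|$ now denotes an $L^2$-norm.

\begin{lem}\label{lem_frame}
Let $S$ be a compact simply connected Riemannian manifold. For every Hermitian bundle $W$ of rank $s$ with a unitary connection of curvature $F$, there is a smooth bundle map $g\colon W\to S\times\C^s$, of operator norm at most one, with
\[
\int_S\bigl(|\nabla g|^2+\tr(1-g^*g)\bigr)\leq C\|F\|^2.
\]
\end{lem}
\begin{proof}
Fix a finite cover by small geodesically convex balls $U_i$. In normal coordinates on $U_i$, parallel transport along the segments ending at $y\in U_i$ gives a unitary trivialization, whose connection form satisfies
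\[
|a_y(x)|\leq C\int_0^1|F(tx+(1-t)y)|\,dt.
\]
Integrating first in $x$ for $t\geq1/2$ and first in $y$ otherwise, we get $\iint|a_y(x)|^2\leq C\|F\|^2$. So a suitable $y$ gives a unitary trivialization $u_i$ with $\|\nabla u_i\|\leq C\|F\|$.

Apply the Poincar\'e inequality to $u_iu_j^{-1}$ on the convex set $U_i\cap U_j$. It shows that some value $c_{ij}=c_{ji}^{-1}\in U(s)$ of this map satisfies $\|u_i-c_{ij}u_j\|\leq C\|F\|$ there.
Integrating over a nonempty triple intersection, we get $|c_{ij}c_{jk}c_{ki}-1|\leq C\|F\|$.

Multiply the $u_i$ by constant unitary matrices so that $c_{ij}=1$ along a maximal tree of the nerve. The nerve is simply connected. So each remaining $c_{ij}$ is a fixed product of conjugates of the elements $(c_{kl}c_{lm}c_{mk})^{\pm1}$.
The function $|c-1|$ on $U(s)$ is subadditive and conjugation invariant. Hence $|c_{ij}-1|\leq C\|F\|$, and $\|u_i-u_j\|\leq C\|F\|$ on $U_i\cap U_j$.

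Put $g:=\sum\varphi_iu_i$ for a partition of unity $\varphi_i$. The claim follows from
\[
\nabla g|_{U_j}=\sum_i\bigl(\varphi_i\nabla u_i+d\varphi_i\,(u_i-u_j)\bigr),\quad
\tr(1-g^*g)=\frac12\sum_{i,j}\varphi_i\varphi_j|u_i-u_j|^2.\qedhere
\]
\end{proof}

\subsubsection{}
Put $\OO_Y(1):=\OO_Y(p^*H)$. From now on $S$ varies in a fixed small closed ball of smooth members of $|\OO_Y(1)|$, with the Fubini-Study metric.
The ball is Zariski dense, so it contains a general member for any given sheaf. Our constants are uniform in $S$, since the family is compact and $h^0(\OO_S(j))$ is constant in it.
The surface $S$ is simply connected, $K_S=\OO_S(1)$, and $H^1(\OO_S(j))=0$ for all $j$. Let $h:=c_1(\OO_S(1))$.

For a torsion free sheaf $W$ on $S$ whose HN factors have ranks $s_i$ and slopes $\mu_i$, we put
\[
e(W):=\sum_i s_i\mu_i^2/h^2-\ch_2(W).
\]
This is additive over a refinement of the HN filtration with $\mu$-stable factors, and $e(W^*)=e(W^{**})\leq e(W)$. If $W$ is $\mu$-semistable of rank $s$ and slope $\mu$, then
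\begin{equation}\label{eq_e}
e(W)=\frac{\Delta(W)}{2s}+s\,q\Bigl(\frac{c_1(W)}{s}\Bigr),\qquad q(x):=\frac{(xh)^2}{h^2}-\frac{x^2}{2}.
\end{equation}
The form $q$ is positive definite on $\mr{NS}(S)_\R$, and $e(W)\geq\Delta(W)/2s+s\mu^2/2h^2$.

\begin{lem}\label{lem_h0}
If $W$ is torsion free of rank $s$ and $|j|\leq2$, then
\[
h^0(W(j))\leq s\,h^0(\OO_S(j))+Ce(W).
\]
\end{lem}
\begin{proof}
We may assume that $W$ is a $\mu$-stable bundle. It has a Hermitian-Einstein metric \cite{Do}, and the Chern-Weil formula gives $\|F\|^2\leq Ce$, where $e:=e(W)$.
For a holomorphic section $\sigma$ of $W(j)$, the Bochner formula bounds the Laplacian of $|\sigma|^2$ below by $-C(1+|\mu|)|\sigma|^2$. The mean value inequality gives $\sup|\sigma|^2\leq C(1+|\mu|)^2\|\sigma\|^2$.
Let $\sigma_1,\ldots,\sigma_l$ be an orthonormal basis of $H^0(W(j))$. Then $\Pi(x):=\sum\sigma_i(x)\sigma_i(x)^*$ has operator norm at most $C(1+|\mu|)^2$.

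If $|\mu|\geq1$, then $l=\int\tr\,\Pi\leq Cs\mu^2\leq Ce$. If $|\mu|\leq1$, take $g$ from Lemma \ref{lem_frame}. Since $\Pi$ is bounded,
\[
\sum_i\|g\sigma_i\|^2=l-\int\tr\bigl((1-g^*g)\Pi\bigr)\geq l-Ce,\qquad
\sum_i\|\bar\partial(g\sigma_i)\|^2\leq Ce.
\]
Let $P$ be the orthogonal projection onto $H^0(\OO_S(j))^{\oplus s}$. The inequality $\|f-Pf\|\leq C\|\bar\partial f\|$ holds for each component of $f$, so its constant is independent of $s$. Thus $\sum\|Pg\sigma_i\|^2\geq l-Ce$.
The operator $Pg$ is a contraction of rank at most $s\,h^0(\OO_S(j))$, so this sum is at most $s\,h^0(\OO_S(j))$.
\end{proof}

\subsubsection{}
We recall Langer's inequality \cite[Theorem 3.1]{La}. Let $G$ be $\mu$-semistable of rank $r$ and slope $\mu$ on a smooth projective variety of dimension $k\geq2$, with respect to a very ample divisor $A$. Then the HN factors of its restriction to a general member of $|A|$ satisfy
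\begin{equation}\label{eq_langer}
\sum_i s_i(\mu_i-\mu)^2\leq A^k\cdot A^{k-2}\Delta(G)/r.
\end{equation}

\begin{lem}\label{lem_surf}
Let $W$ be torsion free of rank $s$ on $S$, and $e:=e(W)$. Then
\begin{enumerate}
\item[\textup{(1)}] $h^0(W^*)\geq s-Ce$,
\item[\textup{(2)}] $\sum_{j\geq1}\bigl(h^1(W(j))+h^0(W(-j))\bigr)\leq C(e+e^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j\in\{1,2\}$. By the Riemann-Roch theorem,
\[
\chi(W(j))+\chi(W(1-j))=2s\,\chi(\OO_S(j))+2\ch_2(W)\geq2s\,\chi(\OO_S(j))-2e.
\]
By Serre duality, the even cohomology on the left consists of the sections of $W(j)$, $W(1-j)$, $W^*(j)$ and $W^*(1-j)$. The four bounds given by Lemma \ref{lem_h0} add up to $2s\,\chi(\OO_S(j))+Ce$.
Hence each of them is attained up to $Ce$, which gives (1), and $h^1(W(j))\leq Ce$ for $j=1,2$.

Let $Z\in|\OO_S(1)|$ be a general curve, so $K_Z=\OO_Z(2)$. Apply \eqref{eq_langer} to the HN factors of $W$. We find that $W|_Z$ has a filtration with semistable factors of ranks $s_k$ and slopes $\nu_k$ such that $\sum s_k\nu_k^2\leq Ce$.
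A semistable bundle of slope $\nu\geq0$ on a curve has at most $\nu+1$ sections per unit of rank. So for $j\geq3$,
\[
h^1(W(j))-h^1(W(j-1))\leq h^1(W|_Z(j))\leq\sum_{k:\,|\nu_k|\geq j-2}s_k(|\nu_k|+1).
\]
The right hand sides add up to at most $2\sum s_k\nu_k^2$. Hence $h^1(W(j))\leq Ce$ for all $j\geq1$.
Moreover $W|_Z$ is $j_0$-regular for some $j_0\leq C(1+\sqrt e)$. From $j_0$ on, $h^1(W(j))$ strictly decreases until it vanishes (\cite[Lecture 14]{Mu}). So it vanishes for $j\geq C(1+e)$.

Finally, $h^0(W(-j))\leq h^0(W(-1))\leq Ce$ for $j\geq1$ by Lemma \ref{lem_h0}, and $h^0(W(-j))=0$ for $j>C\sqrt e$ because $\mu_i^2\leq Ce$. This proves (2).
\end{proof}

\subsection{Threefolds}
If $V=0$, we put $L:=\OO_Y$. For $G\in\mca{C}$ we put $G':=p^*G\otimes L^{-1}$, which is $\mu$-semistable, and $W:=G'|_S$ for a general $S$.

\begin{lem}\label{lem_res}
We have $e(W)\leq Cd(G)$. If $V=0$, then also $r(G)\leq Cd(G)$.
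\end{lem}
\begin{proof}
Let $W_i$, of ranks $s_i$, be the $\mu$-stable factors in a refinement of the HN filtration of $p^*G|_S$. Put $x_i:=c_1(W_i)/s_i-bh$. By \eqref{eq_langer} and \eqref{eq_bog},
\[
\sum_i\Bigl(\frac{\Delta(W_i)}{2s_i}+s_i\,q(x_i)\Bigr)=\sum_i\frac{s_i(x_ih)^2}{h^2}+\kappa d\leq Cd.
\]
If $V\neq0$, the left hand side is $e(W)$.

Let $V=0$. We claim that the $i$-th summand on the left is at least $s_i/C$.
By the Lefschetz theorem, $H^2(Y,\Z)\to H^2(S,\Z)$ is injective with torsion free cokernel, so $bh$ is not integral. If $s_i=1$, then $q(x_i)$ is therefore a positive rational number with bounded denominator.
If $s_i\geq2$, apply Lemma \ref{lem_surf} (1) to $\mca{E}nd(W_i^{**})$. This bundle is semistable with $c_1=0$ and $e\leq\Delta(W_i)$, so $1\geq s_i^2-C\Delta(W_i)$.
This proves the claim, and hence $r\leq Cd$. The bound for $e(W)$ follows from \eqref{eq_e} and $q(x_i+bh)\leq2q(x_i)+2q(bh)$.
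\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
{\it Step 1.} We prove (1) for $G\in\mca{C}$. The sequences $0\to G'(j-1)\to G'(j)\to W(j)\to0$ and Lemmas \ref{lem_h0}, \ref{lem_surf} and \ref{lem_res} give
\begin{align*}
h^0(G')&\leq\textstyle\sum_{j\geq0}h^0(W(-j))\leq r+Cd^2,\\
h^2(G'),\ h^2(G'(1))&\leq\textstyle\sum_{j\geq1}h^1(W(j))\leq Cd^2,\\
h^3(G')&\geq h^2(W(1))-h^2(G'(1))\geq r-Cd^2.
\end{align*}
Here we used $h^2(W(1))=h^0(W^*)$. It follows that $\chi(G')\leq Cd^2$.
If $V\neq0$, then $\chi(G')=-\kappa n$ and $\dim\Hom(G,V)=h^3(G')$.
If $V=0$, then $r\leq Cd$, and $|\chi(G')+\kappa n|\leq Cd$ by \eqref{eq_hilb}. In both cases (1) follows.

{\it Step 2.} For $E$ as in (1), put $G:=\mca{H}^0(E)$ and $F:=\mca{H}^1(E)$. Then $n(E)\geq n(G)$, and the sequence
\[
\Hom(E,V)\to\Hom(G,V)\to\Ext^2(F,V)=H^1(F\otimes V^*)^*
\]
is exact. Write $V^*$ as a quotient of a fixed sum of copies of $\OO_X(-cH)$. It remains to show that $h^1(F(-cH))\leq Cd^2$. We may assume that $F$ is pure of dimension one.

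Put $F^D:=\mca{E}xt^2(F,\OO_X)$. If $H^1(F(jH))\neq0$, then $F^D$ contains $\OO_Z(jH)$ for a one dimensional subscheme $Z$ of some degree $k\leq d$.
The genus bound $p_a(Z)\leq(k-1)(k-2)/2$ gives $\chi(\OO_Z(jH))\geq jk-k^2/2$. Dualizing the saturation of this subsheaf, we get a quotient of $F$ of degree $k$ with $\chi\leq k^2/2-jk$.
By assumption this quotient has $\chi\geq bk$, so $j\leq d/2-b$.
Since $h^1(F((j-1)H))\leq h^1(F(jH))+d$ for all $j$, we obtain $h^1(F(-cH))\leq Cd^2$.

{\it Step 3.} Let $E$ be as in (2) and let $E^\vee$ be its derived dual. For $x\in X$ and $j\geq2$ we have
\[
\Hom(E^\vee,\OO_x[-j])=\Hom(\OO_x[j-3],E)=0.
\]
For $j=2$ this follows from the assumption, and for $j>2$ it is a negative Ext group in $\mca{A}$. So $E^\vee$ has cohomology only in degrees $0$ and $1$. The exact sequence
\[
0\to\mca{H}^0(E^\vee)\to G^*\to\mca{E}xt^2(F,\OO_X)\to\mca{H}^1(E^\vee)\to\mca{E}xt^1(G,\OO_X),
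\]
where $G$ and $F$ are the cohomology sheaves of $E$, shows that $E^\vee$ lies in the category $\mca{A}$ for $-b$. There it has invariants $(r,d,-n)$, and $V^*$ takes the place of $V$.

Suppose that $E^\vee$ has a rank zero quotient with $n<0$. Then it has such a quotient $F_1[-1]$ with $F_1$ semistable of dimension one.
Dualizing gives a nonzero map $F_1^D[-1]\to E$, where $F_1^D$ is semistable and $n(F_1^D[-1])>0$. Its image has $n>0$, against the assumption.
So (1) applies to $E^\vee$, and this is (2).
\end{proof}

\section{Examples}\label{sec_ex}
In this section $b=0$, and we allow $H$ to be any ample divisor.

\subsection{The lowest degrees}
\subsubsection{D$0$-D$6$ states}
The BPS invariant of sheaves of length $k$ is $-\chi(X)$ (\cite[\S 6.3]{JS}). So the degree zero part of $Q$ has one vertex for each irreducible representation $\rho$ of $\pi_1(X)$, and $|\chi(X)|$ vertices for each $k\geq1$. Each of the latter receives $k\dim\rho$ arrows from $\rho$, and has a loop if $\chi(X)>0$.
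For simply connected $X$ this is the quiver of \cite{N}. In general it counts all semistable sheaves of class $(r,0,0,-n)$, and not only those with trivial double dual.

\subsubsection{Minimal second Chern class}
Let $X$ be simply connected of Picard rank one, and let $\beta$ be the positive generator of $H^4(X,\Z)$ modulo torsion. Let $N_\beta$ be the DT invariant of one dimensional sheaves of class $\beta$. It does not depend on their Euler characteristic, since some line bundle has degree one on $\beta$. For the quintic, $N_\beta=2875$. Put $M(q):=\prod_{k\geq1}(1-q^k)^{-k}$.

\begin{thm}
For all sufficiently large $r$,
\[
\sum_n\DT_X(r,0,-\beta,-n)\,q^n=N_\beta\cdot M((-1)^rq)^{r\chi(X)}\cdot\frac{q^r}{(1-(-1)^rq)^{r+1}}.
\]
\end{thm}
\begin{proof}
We work modulo the degrees $d>H\beta$. Then the elements $y_{r,n}:=x^{(r,0,-\beta,-n)}$ span an Abelian ideal. By Lemmas \ref{lem_four} and \ref{lem_X}, the four factors of $\Theta_X$ have the form
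\[
Pe^{-K_1},\quad e^{-K_2},\quad T,\quad e^{-K_4}.
\]
Here $P$ comes from zero dimensional sheaves and $T$ from $\OO_X$. We have $K_1=N_\beta\sum_{n>0}y_{0,n}$, while $K_2$ and $K_4$ are finite combinations of the $y_{r,n}$, with $n>0$ in $K_2$.
By \eqref{eq_BC}, $\Psi(\delta_{\mca{C}})=Pe^{-K_1-K_2}\,T\,e^{K_1-K_4}P^{-1}$. The classes of degree zero come first in the slicing $\tau$, and together they contribute $PTP^{-1}$. Hence
\[
\sum_{r>0,\,n}\DT_X(r,0,-\beta,-n)\,y_{r,n}=\mr{Ad}_P\bigl(\mr{Ad}_T^{-1}(K_1+K_2)-K_1+K_4\bigr).
\]
From the bracket of $\mathfrak{g}$ we find that $\mr{Ad}_P$ multiplies the rank $r$ series by $M((-1)^rq)^{r\chi(X)}$, and that
\[
\mr{Ad}_T^{-1}y_{r,n}=\sum_{k\geq0}(-1)^{k(n+1)}\binom nk\,y_{r+k,n}.
\]
This sum is finite for $n>0$. So only $\mr{Ad}_T^{-1}K_1$ contributes in large rank, and the formula follows on summing $(-1)^{r(n+1)}\binom nrq^n$ over $n$.
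\end{proof}

\subsection{Optimality}
\subsubsection{The quintic}
Let $X$ be a quintic, $H$ the hyperplane class and $k\geq2$. Liu and Ruan \cite{LR} showed that the subschemes of degree $5k$ with $\chi(\OO)=-5k(k+1)/2$ are complete intersections, and that their virtual number is $\pm5\bigl(\binom{k+3}3-\binom{k-2}3\bigr)\neq0$.
Vertices of rank zero have $n>0$. So by \eqref{eq_main} there is a vertex of rank one with $d\leq5k$ and $n\leq-5k(k+1)/2$.
Thus infinitely many vertices have $|n|\geq d^2/10$, and $d^2$ cannot be replaced by $o(d^2)$ in \eqref{eq_bound}.

\subsubsection{Igusa's $3$-fold}
Let $A$ be a product of three elliptic curves. Let $G=(\Z/2)^2$ act freely on $A$, the linear parts being the diagonal sign matrices of determinant one (see \cite{OS}). Then $X:=A/G$ has $K_X\simeq\OO_X$ and $H^1(\OO_X)=0$, but $\pi_1(X)$ is infinite.

\begin{prop}
For every odd $r>0$ we have $\Omega_X(r,0,0,0)=|H_1(X,\Z)|$.
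\end{prop}
\begin{proof}
The semistable sheaves in question are the iterated extensions of irreducible unitary flat bundles (\cite[Theorems 1 and 2]{Si}). These have rank $1$, $2$ or $4$, since $\pi_1(A)$ is an Abelian normal subgroup of index four.
For two of them, $\Ext^1(U,U')=\bigoplus_\epsilon\Hom(U,U'\otimes\epsilon)$, where $\epsilon$ runs over the nontrivial characters of $G$.
So the category splits into a part in which all ranks are even, and $|H_1(X,\Z)|/4$ blocks generated by four line bundles each.

After a twist, such a block contains $\OO_X$. The Fourier-Mukai transform identifies it with the $G$-equivariant sheaves of finite length at the origin of the dual of $A$. It identifies the moduli stacks analytically locally, and hence the Behrend functions.
We can therefore compute on $[\C^3/G]$, where the orbits other than the origin have even size and do not contribute in odd length.
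By the computation for $\C^3/\Z_2^2$ in \cite[\S 7.5]{JS}, exactly four dimension vectors of odd total dimension $r$ have nonzero BPS invariant, and for each of them it is $1$.
\end{proof}

For this $X$ too, a class $(r,0,0,0)$ decomposes in $\Gamma_+$ only into classes of the same form, by \cite[Theorem 2]{Si}. No arrows join distinct vertices with such classes.
So any quiver $Q_m$ satisfying \eqref{eq_main} has $m(r,0,0,0)=\Omega_X(r,0,0,0)$, and has infinitely many vertices of positive rank in degree zero. Hence the finiteness in Theorem \ref{thm_main} fails if we only assume $H^1(\OO_X)=0$.

\end{document}
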